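# Finite-Sample and Optimal Sensitivity Analysis for Quantiles of Hidden Biases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Li (2025) extended Rosenbaum's sensitivity analysis from the largest hidden bias in a matched study to all quantiles of the hidden biases simultaneously. Beyond matched pairs, their guarantee is asymptotic and rests on conditions involving the unknown assignment mechanism. We give critical values that are simultaneously valid in finite samples, for all set sizes and all sum statistics, with no regularity conditions. They exceed the exact worst-case values by at most a constant times the largest range of scores within one set. We then determine the best design sensitivity and Bahadur slope that any valid analysis can have at each quantile. One finite-sample valid procedure attains both, at all quantiles and under every i.i.d. alternative. Finally, we improve the exact analysis of Wu and Li uniformly, at the same level. For statistics such as the difference in means, no other uniform improvement detects more in large samples.

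## 1. Introduction

### 1.1. Hidden biases in matched observational studies

Matching balances measured covariates, but treated and control units may still differ in ways that were never recorded. A sensitivity analysis, in the tradition of Cornfield et al. (1959), asks how large those differences must be to produce the observed association when the treatment does nothing. In the model of Rosenbaum (1987, 2002), the hidden bias of a matched set is the largest ratio between the treatment probabilities of two of its units. The conventional analysis bounds it by one number $\Gamma$ in every set. A few badly confounded sets can violate such a bound. Hasegawa and Small (2017) and Fogarty and Hasegawa (2019) therefore worked with an average of the biases, and Rosenbaum (1987, Section 4) allowed some pairs to have unbounded bias.

Wu and Li (2025), the closest earlier work, developed the last idea into an analysis of all quantiles. For any sum statistic, they obtained simultaneous lower confidence limits for the ordered hidden biases. The limit for the largest bias is the conventional one, so they call the remaining limits a free lunch.

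### 1.2. Validity and power of existing analyses

The guarantee of Wu and Li is exact for pairs (their Theorem 3). For larger sets (their Theorems 5 and A1), it uses a Gaussian approximation and the separable algorithm of Gastwirth et al. (2000). It requires conditions on the true assignment mechanism, and it restricts the range of quantiles and bounds covered. Conditions of this kind persist in recent work (Fogarty, 2025; Lin et al., 2026). For the maximum bias, Fogarty and Small (2016) and Rosenbaum (2018) replace or correct the separable step but retain the Gaussian approximation.

Less is known about power. Wu and Li found by simulation that a statistic that does well at one quantile can do poorly at another. For the maximum bias, tests are compared by design sensitivity and Bahadur efficiency (Rosenbaum, 2004, 2015). Design sensitivity has been raised by weighting, adaptation, conditioning and tilting (Rosenbaum, 2010, 2025; Howard and Pimentel, 2021; Fogarty, 2025). We know of no earlier result on what an arbitrary valid analysis can achieve at the other quantiles.

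### 1.3. A motivating example

Consider pairs with independent $\mathcal N(0,1/2)$ control outcomes, a constant effect $1/2$, and no bias. To explain the data without a treatment effect, some proportion of the pairs must have biases above $\Gamma$. Table 1 gives the large-sample value of the lower confidence limit for this proportion, computed from the formulas in Sections 4 and 5.

**Table 1.** Limiting lower confidence limits for the proportion of pairs with hidden bias above $\Gamma$.

| $\Gamma$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Wu and Li, difference in means | 0.28 | 0.14 | 0.04 | 0 | 0 |
| Best uniform improvement of it (Section 5) | 0.38 | 0.19 | 0.11 | 0 | 0 |
| Best of all valid procedures (Section 4) | 0.38 | 0.19 | 0.11 | 0.07 | 0.05 |

The last row is $\Phi(1/2-\log\Gamma)-\Gamma\Phi(-1/2-\log\Gamma)$, which is positive for every $\Gamma$. It is attained without knowing the outcome distribution.

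### 1.4. Our contribution

First, we remove all regularity conditions from the simultaneous analysis of matched sets and make it valid in finite samples (Theorem 1). The existing Gaussian bound cannot be used for this purpose: without its conditions, a nominal 5% test on matched triples can have error above 20% (Proposition 1).

Second, we find the limits of all valid analyses (Theorem 2) and attain them (Theorem 3). A single procedure has the guarantees of both parts (Corollary 1).

Third, we ask whether full optimality can be had while keeping every rejection of the exact conventional analysis. It cannot (Theorem 5). We determine how much can be had and attain it while keeping every rejection at every quantile (Theorem 4).

Section 2 sets up the notation, Sections 3–5 present these three parts, and Section 6 concludes. The proofs are in the supplementary material.

## 2. Framework and Notation

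### 2.1. Matched sets and hidden biases

There are $I$ matched sets. Set $i$ has $n_i\ge2$ units, exactly one of which is treated, and $J_i$ is the index of that unit. Let $W_i$ collect $n_i$ and the observed outcomes and covariates of the set, and write $\boldsymbol W=(W_1,\dots,W_I)$. Under Fisher's null hypothesis $H_0$ of no effect, $\boldsymbol W$ is fixed. As in Wu and Li (2025), the $J_i$ are independent with $\mathbb P(J_i=j)=p^\star_{ij}$. We call these probabilities the mechanism.

The hidden bias of set $i$ is $\Gamma_i^\star=\max_jp^\star_{ij}/\min_jp^\star_{ij}\in[1,\infty]$. Let $\Gamma^\star_{(1)}\le\dots\le\Gamma^\star_{(I)}$ be the ordered biases, and let $I^\star(\Gamma)$ count those above $\Gamma$. For $1\le k\le I$ and $1\le\Gamma<\infty$, consider
$$H_{k,\Gamma}:\quad H_0\text{ holds and }\Gamma^\star_{(k)}\le\Gamma,\text{ that is, }I^\star(\Gamma)\le I-k .$$
Write $\mathcal M(k,\Gamma)$ for the mechanisms that $H_{k,\Gamma}$ allows. Write $\mathcal P_n(\Gamma)$ for the probability vectors of length $n$ with bias at most $\Gamma$. We fix $\alpha\in(0,1/2)$ and put $z=\Phi^{-1}(1-\alpha)$, where $\Phi$ and $\phi$ are the standard Gaussian distribution function and density.

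**Definition 1.** A procedure is a data-dependent set $\mathcal R$ of rejected pairs $(k,\Gamma)$. It is *simultaneously valid* at level $\alpha$ if, under $H_0$, for every $\boldsymbol W$ and every mechanism, it rejects some true $H_{k,\Gamma}$ with probability at most $\alpha$.

Let $\hat I(\Gamma)=\max\{I-k+1:(k,\Gamma)\in\mathcal R\}$, with $\max\emptyset=0$. Under $H_0$, simultaneous validity gives $I^\star(\Gamma)\ge\hat I(\Gamma)$ for all $\Gamma$, with probability at least $1-\alpha$.

### 2.2. Sensitivity analysis with a given test statistic

A sum statistic is $T=\sum_iT_i$ with $T_i=q_{iJ_i}$, where the scores $q_{ij}$ are functions of $\boldsymbol W$. Sort the scores of set $i$ as $q_{i(1)}\le\dots\le q_{i(n_i)}$. Put $R_i=q_{i(n_i)}-q_{i(1)}$ and $R=\max_iR_i$, and exclude the trivial case $R=0$.

For $1\le a<n_i$, give weight 1 to the $a$ smallest scores and weight $\Gamma$ to the others. Let $\mu_{ia}(\Gamma)$ and $v_{ia}(\Gamma)$ be the mean and variance of $T_i$ when treatment probabilities are proportional to these weights. Define
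$$\mu_i(\Gamma)=\max_a\mu_{ia}(\Gamma),\qquad\delta_i(\Gamma)=q_{i(n_i)}-\mu_i(\Gamma).$$
Let $\operatorname{top}_m\{x_i\}$ and $\operatorname{bot}_m\{x_i\}$ be the sums of the $m$ largest and the $m$ smallest of $x_1,\dots,x_I$. By Lemma A1, the largest mean of $T$ over $\mathcal M(k,\Gamma)$ is
$$\mu(k,\Gamma)=\sum_i\mu_i(\Gamma)+\operatorname{top}_{I-k}\{\delta_i(\Gamma)\}.$$

The exact critical value and the exact procedure are
$$\bar c(k,\Gamma)=\min\Big\{c:\sup_{\mathcal M(k,\Gamma)}\mathbb P(T>c)\le\alpha\Big\},\qquad\bar{\mathcal R}=\{(k,\Gamma):T>\bar c(k,\Gamma)\}.$$
Equivalently, $\bar{\mathcal R}$ rejects when the worst-case $p$-value is at most $\alpha$. For pairs, it is the procedure of Wu and Li. For larger sets, the supremum involves exponentially many candidates. They replace $\bar c$ by $\mu(k,\Gamma)+z\sigma(k,\Gamma)$, where $\sigma^2(k,\Gamma)$ is the largest variance among the mechanisms that maximize the mean.

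### 2.3. Power in large samples

To study power, we let the $(W_i,J_i)$ be i.i.d. copies of $(W,J)$. For each set size, $W$ ranges over a Euclidean space, and the joint law is otherwise arbitrary. This includes the usual favorable situation, with a treatment effect and no bias, when units are labeled at random. Let $\pi=\pi(W)$ have entries $\pi_j=\mathbb P(J=j\mid W)$. We say that a sequence of procedures *attains $\beta$ at $\Gamma$* if $\liminf_{I\to\infty}\hat I(\Gamma)/I\ge\beta$ almost surely.

## 3. Finite-Sample Sensitivity Analysis for Matched Sets

### 3.1. Failure of the Gaussian bound without regularity conditions

Maximizing the mean first can miss a mechanism with almost the same mean and a much larger variance. Fogarty (2025) notes this possibility for the separable algorithm. With quantiles, it also arises in choosing which sets have unbounded bias.

**Proposition 1.** Fix $n\ge3$ and $\Gamma\ge1$. There is a sequence of studies with sets of size $n$ and bounded scores such that $H_{k,\Gamma}$ holds with $k=I/2$, $T$ is asymptotically Gaussian, and
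$$\mathbb P\{T\ge\mu(k,\Gamma)+z\sigma(k,\Gamma)\}\to1-\Phi\{z/(n-1)\}.$$

At $\alpha=0.05$ and $n=3$, the limit is $0.205$. Condition A4 of Wu and Li excludes this example, so that condition cannot be dropped from their theorem.

### 3.2. Critical values that need no conditions

We maximize the mean plus a multiple $\lambda$ of the variance, which is still a separable problem. Rosenbaum (2018) used a tangent bound of this form for the maximum bias. Here we optimize the tangent and let it select the unbounded sets as well. Define
$$h_i(\lambda)=\max_a\{\mu_{ia}(\Gamma)+\lambda v_{ia}(\Gamma)\},\qquad M(\lambda)=\sum_ih_i(\lambda)+\operatorname{top}_{I-k}\{q_{i(n_i)}-h_i(\lambda)\},$$
and
$$\hat c(k,\Gamma)=\min_{0<\lambda\le1/(2R)}\Big\{M(\lambda)+\frac{z^2}{4\lambda}\Big\}+\kappa R.\tag{1}$$
With $y=\sqrt{2\log(1/\alpha)}$, the constants we need are
$$\kappa=\frac{y^2}{6}+\frac{0.56\,(y-z)}{\alpha-1+\Phi(y)},\qquad\kappa'=\kappa+\frac{0.56}{\phi(\max\{z,1\})}+\max\Big\{\frac z4,\frac{z^2}2\Big\}.$$

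**Theorem 1.** For all set sizes, all scores, all $1\le k\le I$ and all $1\le \Gamma<\infty$,
$$\bar c(k,\Gamma)\le\hat c(k,\Gamma)\le\bar c(k,\Gamma)+\kappa'R .$$
The value $\hat c(k,\Gamma)$ is nonincreasing in $k$ and nondecreasing in $\Gamma$. The procedure that rejects when $T>\hat c(k,\Gamma)$ is simultaneously valid at level $\alpha$.

At $\alpha=0.05$, we have $\kappa<11.6$ and $\kappa'<18.4$. The loss relative to the exact analysis does not grow with $I$, the set sizes or $\Gamma$, and it is negligible when $R$ is small compared with the standard deviation of $T$. The minimization in (1) is convex and one-dimensional. Once the scores are sorted, each evaluation of $M$ takes $O(\sum_in_i+I\log I)$ operations. The monotonicity, which was left open for the Gaussian bound, justifies finding confidence limits by bisection.

**Remark 1.** Let $G$ be the tail function $t\mapsto\mathbb P(T\ge t)$, computed from the true mechanism with the observed outcomes held fixed. Suppose that no unit has a positive effect, and that the statistic is effect increasing or differential increasing in the sense of Caughey et al. (2023). Wu and Li show, in proving their Theorem A4, that $\mathbb P\{G(T)\le\alpha\}\le\alpha$ in this case. Our procedure rejects a correct bound only if $G(T)\le\alpha$. It is therefore also simultaneously valid in finite samples for this bounded null hypothesis.

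## 4. Optimal Sensitivity Analysis

### 4.1. Limits for every valid analysis

We now allow arbitrary tests. Define
$$b_\Gamma(\pi)=\sum_j\Big(\pi_j-\Gamma\min_l\pi_l\Big)_+,\qquad\beta_{\rm opt}(\Gamma)=\mathbb E\,b_\Gamma(\pi).\tag{2}$$
The number $b_\Gamma(\pi)$ is the least mass that must be removed from $\pi$ to leave a vector with bias at most $\Gamma$. For pairs, $\beta_{\rm opt}$ has the form of the hockey-stick divergence used in differential privacy (see Balle and Wang, 2018).

For $C\ge1$ and $x\in[0,\infty)^n$, with $0\log0=0$, let
$$\mathcal E_n(\Gamma,C)=\Big\{e\in[0,C]^n:\Gamma\sum_j(e_j-1)_+\le\sum_j(1-e_j)_+\Big\},\qquad g_{\Gamma,C}(x)=\max_{e\in\mathcal E_n(\Gamma,C)}\sum_jx_j\log e_j .$$
If $e\in\mathcal E_n(\Gamma,C)$, then $e_{J}$ has mean at most 1 in a set with bias at most $\Gamma$, and mean at most $C$ in any set. Put
$$K(\beta,\Gamma)=\sup_{C\ge1}\{\mathbb E\,g_{\Gamma,C}(\pi)-\beta\log C\}.\tag{3}$$

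**Theorem 2.** Consider any i.i.d. alternative and any $\Gamma\ge1$.

(i) Every level-$\alpha$ test of $H_{k,\Gamma}$ has power at most $\alpha+\mathbb P\{\operatorname{Bin}(I,\beta_{\rm opt}(\Gamma))>I-k\}$. Hence no simultaneously valid procedure attains more than $\beta_{\rm opt}(\Gamma)$ at $\Gamma$.

(ii) If $1-k/I\to\beta\in[0,1)$ and $p_I$ is a valid $p$-value for $H_{k,\Gamma}$, then $\limsup_I-I^{-1}\log p_I\le K(\beta,\Gamma)$ almost surely.

(iii) $K(\beta,\Gamma)>0$ if and only if $\beta<\beta_{\rm opt}(\Gamma)$.

Part (i) bounds the design sensitivity at each quantile, and part (ii) bounds the Bahadur slope by $2K$. The proof of (ii) applies the change of measure of Bahadur (1967) after attaching a latent label to each set.

### 4.2. Simultaneous attainment of the limits

Choose finitely many disjoint cells $A$ in the space of $W$, each containing a single set size $n_A$. The cells may depend on $\boldsymbol W$ but not on the $J_i$, and they need not cover the space. Let $N_{Aj}$ count the sets with $W_i\in A$ and $J_i=j$. Put $N_A=(N_{Aj})_j$, and write $|x|$ for the sum of the entries of a vector $x$. Define
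$$\Lambda(k,\Gamma)=\sup_{C\ge1}\Big\{\sum_Ag_{\Gamma,C}(N_A)-(I-k)\log C\Big\},\qquad S=\prod_A\binom{|N_A|+n_A-1}{n_A-1},$$
$$\hat p_{k,\Gamma}=\min\{1,\,S\,e^{-\Lambda(k,\Gamma)}\}.\tag{4}$$
Each value of $g_{\Gamma,C}$ is found by solving one monotone equation (Lemma A3).

For the asymptotic result we use *dyadic cells*. At level $\ell$, take each set size $n\le\ell$ and cut the cube $[-\ell,\ell)^d$ in the corresponding space of $W$ into half-open cubes of side $2^{-\ell}$. With $I$ sets, use the largest level for which $\sum_An_A\le\sqrt I$.

**Theorem 3.** (i) For any cells and any $\epsilon\in(0,1)$, rejecting when $\hat p_{k,\Gamma}\le\epsilon$ is simultaneously valid at level $\epsilon$.

(ii) With dyadic cells, for every i.i.d. alternative and every $\Gamma\ge1$, if $1-k/I\to\beta\in[0,1)$, then
$$-I^{-1}\log\hat p_{k,\Gamma}\to K(\beta,\Gamma)\quad\text{almost surely.}$$
In particular, the procedure attains $\beta_{\rm opt}(\Gamma)$ at every $\Gamma$, even if $\epsilon$ tends to zero with $\log(1/\epsilon)=o(I)$.

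Thus the trade-off between quantiles disappears in large samples. Taking $\beta=0$ shows that the largest possible design sensitivity of the conventional analysis is the essential supremum of $\max_j\pi_j/\min_j\pi_j$, and that (4) achieves it.

**Remark 2.** The construction uses several classical ideas. The maximizer in $g_{\Gamma,C}$ is a censored likelihood ratio, as in Huber (1965), and its dual description parallels that of growth-optimal e-values (Grünwald et al., 2024). Counting tables and refining partitions go back to Hoeffding (1965) and Tusnády (1977).

Since $\epsilon$ can be very small, optimality can be added to the analysis of any given statistic at almost no cost.

**Corollary 1.** Let $\epsilon=\alpha/(2\sqrt I)$, and use dyadic cells. Reject $(k,\Gamma)$ if $\hat p_{k,\Gamma}\le\epsilon$, or if $T$ exceeds the value (1) computed at level $\alpha-\epsilon$. This procedure is simultaneously valid at level $\alpha$. It rejects whenever $T>\bar c(k,\Gamma)+\kappa''R$, where $\kappa''$ depends only on $\alpha$. It attains $\beta_{\rm opt}(\Gamma)$ at every $\Gamma$ under every i.i.d. alternative.

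## 5. The Largest Free Lunch

Corollary 1 gives up a margin $\kappa''R$. We now require that no rejection of $\bar{\mathcal R}$ be lost, on any data set.

### 5.1. A uniform improvement at the same level

Let $d_i=q_{i(n_i)}-T_i\ge0$, and put
$$\rho=\Big(\sum_iR_i^2\Big)^{1/2},\qquad\omega_0=\rho\sqrt{\tfrac12\log(2/\alpha)},\qquad\omega=\omega_0+\rho/2 .$$
Let $r(\Gamma)$ be the largest $r\in\{0,\dots,I\}$ with $\operatorname{bot}_r\{\delta_i(\Gamma)\}\le\omega$. Call $(k_0,\Gamma_0)$ an *obstacle* to $(k,\Gamma)$ if all of the following hold:

- (O1) $T\le\bar c(k_0,\Gamma_0)$;
- (O2) $\operatorname{bot}_k\{(\mu_i(\Gamma_0)-\mu_i(\Gamma))_+\}\le\omega$;
- (O3) $\operatorname{top}_{I-k_0}\{\delta_i(\Gamma_0)\}-\operatorname{top}_{I-k_0}\{\delta_i(\Gamma_0)-d_i\}\le2\omega$.

Let $\mathcal R^+$ consist of $\bar{\mathcal R}$ together with all $(k,\Gamma)$ that have no obstacle and satisfy
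$$k>r(\Gamma),\qquad\hat p_{k-r(\Gamma),\Gamma}\le\alpha/2 .$$
An obstacle signals that $\bar{\mathcal R}$ may already use all of its error probability under a mechanism compatible with the data. Otherwise half of a conditional error probability is unused, and we spend it on (4). This is in the spirit of the conditional error principle of Müller and Schäfer (2001).

The next condition is used only for power, in the i.i.d. model.

**Condition 1.** (a) The scores of set $i$ are a fixed function of $W_i$, and $\mathbb ER_1<\infty$. (b) $\mathbb E(d_1\mid W_1)>0$ almost surely. (c) For each $\Gamma$, the law of $\delta_1(\Gamma)$ has no atom at the right end of its support.

It holds, for instance, for the difference in means with a fixed set size and no covariates in $W$, when the outcomes have finite means and an everywhere positive joint density given $J$.

For an integrable $X$, let $\operatorname{Top}_b(X)$ be the maximum of $\mathbb E(X\chi)$ over random variables $0\le\chi\le1$ with $\mathbb E\chi=b$. Define
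$$\beta_T(\Gamma)=\min\big\{b\in[0,1]:\operatorname{Top}_b(\delta_1(\Gamma))\ge\mathbb E\{T_1-\mu_1(\Gamma)\}\big\}.$$
The conventional design sensitivity of $T$ is $\tilde\Gamma=\sup\{\Gamma\ge1:\mathbb E\{T_1-\mu_1(\Gamma)\}>0\}$, taken to be 1 if the set is empty. In Section 1.3, $\tilde\Gamma\approx3.5$.

**Theorem 4.** (i) In every matched study, $\mathcal R^+$ contains $\bar{\mathcal R}$ and is simultaneously valid at level $\alpha$.

(ii) Assume Condition 1 and use dyadic cells. At every $1\le\Gamma<\tilde\Gamma$, the procedure $\mathcal R^+$ attains $\beta_{\rm opt}(\Gamma)$. For $\bar{\mathcal R}$, in contrast, $\hat I(\Gamma)/I\to\beta_T(\Gamma)<\beta_{\rm opt}(\Gamma)$ almost surely.

For pairs, the confidence set from $\mathcal R^+$ is thus always contained in that of Wu and Li's Theorem 3. Under Condition 1, it raises the lower limit for $I^\star(\Gamma)$ by a positive proportion of all pairs at every $\Gamma<\tilde\Gamma$.

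### 5.2. No uniform improvement can do better

**Theorem 5.** Assume Condition 1. Consider any simultaneously valid level-$\alpha$ procedure that rejects $(I,\Gamma_1)$ whenever $T>\bar c(I,\Gamma_1)$, for all $\Gamma_1$. For every $\Gamma>\tilde\Gamma$, almost surely $\hat I(\Gamma)=0$ for all large $I$.

By Theorems 2, 4 and 5, the most that can be added for free to the exact conventional analysis is
$$\beta_{\rm opt}(\Gamma)\,\mathbb 1\{\Gamma<\tilde\Gamma\}\qquad(\Gamma\ne\tilde\Gamma).$$

**Remark 3.** Condition 1(c) cannot be dropped from Theorem 4(ii). Take pairs with the sign statistic, untied outcomes, $0<\mathbb P(T_1=1)<1$ and $\Gamma>1$. Appendix A5 shows that no valid procedure containing $\bar{\mathcal R}$ attains more than $\beta_T(\Gamma)$. In the model of Section 1.3 at $\Gamma=2$, this value is $0.07$, whereas $\beta_{\rm opt}(2)=0.19$.

## 6. Conclusion and Discussion

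Simultaneous sensitivity analysis for quantiles of hidden biases needs no regularity conditions and no asymptotics for its validity, whatever the set sizes. Its large-sample limits are given by (2) and (3), and they can be attained at all quantiles at once. Attaining them beyond the design sensitivity of a given statistic requires giving up some exact rejections of that statistic, but a margin of order $R$ is enough.

The results have limitations. The optimality statements hold for each fixed alternative as $I\to\infty$, and we give no rates. The constant $\kappa$ and the factor $S$ can be costly in studies of moderate size, and we have not evaluated the procedures on data. Beyond pairs, $\mathcal R^+$ inherits the computational difficulty of $\bar c$, which the procedure in Corollary 1 avoids. Sections 4 and 5 concern sharp null hypotheses, and the corresponding limits for bounded and weak null hypotheses remain open.

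## References

Bahadur, R. R. (1967). Rates of convergence of estimates and test statistics. *Ann. Math. Statist.* 38, 303–324.

Balle, B. and Wang, Y.-X. (2018). Improving the Gaussian mechanism for differential privacy: analytical calibration and optimal denoising. *Proc. ICML*.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. *J. R. Stat. Soc. B* 85, 1471–1491.

Cornfield, J. et al. (1959). Smoking and lung cancer: recent evidence and a discussion of some questions. *J. Natl. Cancer Inst.* 22, 173–203.

Fogarty, C. B. (2025). Tilted sensitivity analysis in matched observational studies. arXiv:2503.09736.

Fogarty, C. B. and Hasegawa, R. B. (2019). Extended sensitivity analysis for heterogeneous unmeasured confounding with an application to sibling studies of returns to education. *Ann. Appl. Stat.* 13, 767–796.

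Fogarty, C. B. and Small, D. S. (2016). Sensitivity analysis for multiple comparisons in matched observational studies through quadratically constrained linear programming. *J. Amer. Statist. Assoc.* 111, 1820–1830.

Gastwirth, J. L., Krieger, A. M. and Rosenbaum, P. R. (2000). Asymptotic separability in sensitivity analysis. *J. R. Stat. Soc. B* 62, 545–555.

Grünwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. *J. R. Stat. Soc. B* 86, 1091–1128.

Hasegawa, R. and Small, D. (2017). Sensitivity analysis for matched pair analysis of binary data: from worst case to average case analysis. *Biometrics* 73, 1424–1432.

Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. *Ann. Math. Statist.* 36, 369–401.

Howard, S. R. and Pimentel, S. D. (2021). The uniform general signed rank test and its design sensitivity. *Biometrika* 108, 381–396.

Huber, P. J. (1965). A robust version of the probability ratio test. *Ann. Math. Statist.* 36, 1753–1758.

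Lin, M., Fogarty, C. B. and Xu, G. (2026). Stochastic sensitivity analysis for matched observational studies. arXiv:2606.05120.

Müller, H.-H. and Schäfer, H. (2001). Adaptive group sequential designs for clinical trials. *Biometrics* 57, 886–891.

Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. *Biometrika* 74, 13–26.

Rosenbaum, P. R. (2002). *Observational Studies*, 2nd ed. Springer.

Rosenbaum, P. R. (2004). Design sensitivity in observational studies. *Biometrika* 91, 153–164.

Rosenbaum, P. R. (2010). Design sensitivity and efficiency in observational studies. *J. Amer. Statist. Assoc.* 105, 692–702.

Rosenbaum, P. R. (2015). Bahadur efficiency of sensitivity analyses in observational studies. *J. Amer. Statist. Assoc.* 110, 205–217.

Rosenbaum, P. R. (2018). Sensitivity analysis for stratified comparisons in an observational study of the effect of smoking on homocysteine levels. *Ann. Appl. Stat.* 12, 2312–2334.

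Rosenbaum, P. R. (2025). A conditioning tactic that increases design sensitivity in observational block designs. *J. R. Stat. Soc. B* 87.

Rosenbaum, P. R. and Krieger, A. M. (1990). Sensitivity of two-sample permutation inferences in observational studies. *J. Amer. Statist. Assoc.* 85, 493–498.

Shevtsova, I. G. (2010). An improvement of convergence rate estimates in the Lyapunov theorem. *Dokl. Math.* 82, 862–864.

Tusnády, G. (1977). On asymptotically optimal tests. *Ann. Statist.* 5, 385–393.

Wu, D. and Li, X. (2025). Sensitivity analysis for quantiles of hidden biases in matched observational studies. *J. Amer. Statist. Assoc.*; arXiv:2309.06459.

# Supplementary Material

Appendix A1 proves the results of Section 3. Appendices A2 and A3 prove those of Section 4, and Appendices A4 and A5 prove those of Section 5.

## A1. Proofs of Proposition 1 and Theorem 1

**Proof of Proposition 1.** Let $k=I/2$ sets have scores proportional to $(0,\dots,0,1)$, scaled so that $\delta_i(\Gamma)=1$. Let the other $k$ sets have scores proportional to $(0,1,\dots,1)$, scaled so that $\delta_i(\Gamma)=1+1/I$.

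A two-point variable whose upper value has probability $p$ and exceeds the mean by $\delta$ has variance $\delta^2p/(1-p)$. At the maximal mean, the variances of the two types are therefore $\Gamma/(n-1)$ and $(1+1/I)^2\Gamma(n-1)$. The mean of $T$ is maximized by leaving the second type unbounded. With $Q=\sum_iq_{i(n_i)}$, this gives
$$\mu(k,\Gamma)=Q-k,\qquad\sigma^2(k,\Gamma)=k\Gamma/(n-1).$$

Let the true mechanism treat the top unit in each set of the first type, and maximize the mean over $\mathcal P_n(\Gamma)$ in each set of the second type. Then $H_{k,\Gamma}$ holds, and $T$ has mean $Q-k-1/2$ and variance $(1+1/I)^2k\Gamma(n-1)$. The central limit theorem gives the result. ∎

We need two lemmas for Theorem 1. The first is known (Rosenbaum and Krieger, 1990).

**Lemma A1.** If $f_1\le\dots\le f_n$, then $\sum_jp_jf_j$ is maximized over $\mathcal P_n(\Gamma)$ by a vector proportional to $(1,\dots,1,\Gamma,\dots,\Gamma)$ with $a$ ones, for some $1\le a<n$.

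*Proof.* Let $\theta$ be the maximum. Then $\sum_jw_j(f_j-\theta)$ has maximum zero over $w\in[1,\Gamma]^n$. Choose $a$ with $f_a\le\theta\le f_{a+1}$. The stated vector maximizes every term, so it attains zero. ∎

**Lemma A2.** Let $X$ be a sum of independent variables, each confined to an interval of length at most $R$, and let $X$ have mean $\mu$ and variance $\sigma^2$. Put $\kappa_0=0.56/\phi(\max\{z,1\})$. Then $\mathbb P(X>\mu+z\sigma+\kappa R)\le\alpha$, and $\mathbb P(X>c)>\alpha$ for every $c<\mu+z\sigma-\kappa_0R$.

*Proof.* The case $\sigma=0$ is trivial. Otherwise, write $\bar\Phi=1-\Phi$. The Berry–Esseen inequality with constant $0.56$ (Shevtsova, 2010) applies, and the third absolute central moments sum to at most $R\sigma^2$. Hence
$$|\mathbb P(X>\mu+x\sigma)-\bar\Phi(x)|\le0.56R/\sigma\quad\text{for all }x.\tag{A1}$$
Bernstein's inequality (Boucheron et al., 2013, Chapter 2) gives $\mathbb P(X>\mu+y\sigma+y^2R/6)\le e^{-y^2/2}=\alpha$. Note that $\bar\Phi(y)\le\alpha/2$, so $y>z$.

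Put $s=(\kappa-y^2/6)R/\sigma$. If $s\ge y-z$, the first claim follows from Bernstein's inequality. If $s<y-z$, convexity of $\bar\Phi$ on $[z,y]$ gives
$$\bar\Phi(z+s)\le\alpha-s\,\frac{\alpha-\bar\Phi(y)}{y-z}=\alpha-0.56R/\sigma,$$
and the first claim follows from (A1).

For the second claim, write $c=\mu+x\sigma$, so that $z-x>\kappa_0R/\sigma$. If $x<-1$, Cantelli's inequality gives $\mathbb P(X>c)>1/2$. If $x\ge-1$, then $\bar\Phi(x)\ge\alpha+(z-x)\phi(\max\{z,1\})>\alpha+0.56R/\sigma$, and (A1) applies. ∎

**Proof of Theorem 1.** First, we reduce to finitely many mechanisms. A *configuration* selects $k$ sets and gives each the weights of Section 2.2 for some $a_i$. In every other set it treats a top unit with probability one. Every configuration belongs to $\mathcal M(k,\Gamma)$.

With the laws of the other sets held fixed, a tail probability of $T$ is the expectation of a nondecreasing function of $T_i$. Applying Lemma A1 one set at a time shows that each tail probability is maximized by a configuration. Let $\mu$ and $\sigma^2$ denote the mean and variance of $T$ under a configuration, and let $c_G=\max(\mu+z\sigma)$ over configurations. Lemma A2 gives
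$$c_G-\kappa_0R\le\bar c\le c_G+\kappa R.\tag{A2}$$

Second, we show that $\tilde c=\hat c-\kappa R$ satisfies
$$c_G\le\tilde c\le c_G+\max\{z/4,z^2/2\}R.\tag{A3}$$
By construction, $M(\lambda)=\max(\mu+\lambda\sigma^2)$ over configurations. The lower bound follows from $z\sigma\le\lambda\sigma^2+z^2/(4\lambda)$.

For the upper bound, let $\lambda$ minimize (1) and put $s=z/(2\lambda)$. Call a configuration *active* if it attains $M(\lambda)$. For an active configuration,
$$\tilde c-(\mu+z\sigma)=\lambda(s-\sigma)^2 .$$
The left and right derivatives of $M$ at $\lambda$ are the smallest and largest active variances, $\sigma_-^2$ and $\sigma_+^2$. The derivative of $z^2/(4\lambda)$ is $-s^2$. Optimality of $\lambda$ therefore gives $\sigma_-\le s$. If $\lambda=1/(2R)$, then $\lambda(s-\sigma_-)^2\le\lambda s^2=z^2R/2$, as required.

If $\lambda<1/(2R)$, optimality also gives $\sigma_+\ge s$. A configuration is active exactly when its unbounded sets have the $I-k$ largest values of $q_{i(n_i)}-h_i(\lambda)$ and each $a_i$ attains $h_i(\lambda)$. Any two active configurations are thus joined by a chain of active ones, in which each step changes one $a_i$ or exchanges two tied sets. Each step changes the variance by at most $R^2/4$. Some active configuration therefore has $s^2-R^2/4\le\sigma^2\le s^2$. For it, $0\le s-\sigma\le\min\{s,R/2\}$, so $\lambda(s-\sigma)^2\le\lambda sR/2=zR/4$.

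This proves (A3), which together with (A2) gives the two inequalities of the theorem.

Third, we prove monotonicity. For any law of $T_i$,
$$\mathbb ET_i+\lambda\operatorname{Var}T_i=\min_{q_{i(1)}\le\theta\le q_{i(n_i)}}\mathbb E\{T_i+\lambda(T_i-\theta)^2\}.$$
When $\lambda\le1/(2R)$, the integrand is nondecreasing in $T_i$ over its range, so the left side respects stochastic order. For fixed $a$, the law of $T_i$ increases stochastically with $\Gamma$ and lies below the point mass at $q_{i(n_i)}$. Hence $h_i(\lambda)$ is nondecreasing in $\Gamma$ and is at most $q_{i(n_i)}$. It follows that $M(\lambda)$, and with it $\hat c$, is nondecreasing in $\Gamma$ and nonincreasing in $k$.

Finally, we use the argument of Wu and Li for simultaneous validity. Let $G$ be the true tail function of $T$. If a true $H_{k,\Gamma}$ is rejected, then $T>\bar c(k,\Gamma)$, and so $G(T)\le\alpha$. This event does not depend on $(k,\Gamma)$ and has probability at most $\alpha$. ∎

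## A2. Proof of Theorem 2

Let $\pi$ be a probability vector of length $n$. Call a pair $(\pi',\nu)$ of nonnegative vectors a *splitting* of $\pi$ if
$$\pi'\le\pi,\qquad|\nu|=|\pi'|,\qquad\max_j\nu_j\le\Gamma\min_j\nu_j .$$
Its *mass* is $1-|\pi'|$. Its *cost* is $\sum_j\pi'_j\log(\pi'_j/\nu_j)$, which is nonnegative.

**Lemma A3.** Let $C>1$.

(i) If $e\in\mathcal E_n(\Gamma,C)$ and $p\in\mathcal P_n(\Gamma)$, then $\sum_jp_je_j\le1$. Consequently $0\le g_{\Gamma,C}(\pi)\le\log\min\{C,n\}$.

(ii) For every splitting, $g_{\Gamma,C}(\pi)\le\text{cost}+\text{mass}\cdot\log C$.

(iii) Equality holds for a splitting that depends measurably on $\pi$. This splitting has mass zero if $C>n$.

*Proof.* (i) We have
$$\sum_jp_j(e_j-1)\le\min_lp_l\cdot\Big\{\Gamma\sum_j(e_j-1)_+-\sum_j(1-e_j)_+\Big\}\le0 .$$
Uniform $p$ gives $e_j\le n$, and $e=(1,\dots,1)$ gives $g_{\Gamma,C}\ge0$.

(ii) For $e\in\mathcal E_n(\Gamma,C)$, we have $\sum_j\pi_j\log e_j\le\sum_j\pi_j'\log e_j+(1-|\pi'|)\log C$. By $\log t\le t-1$ and (i),
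$$\sum_{j:\pi_j'>0}\pi'_j\log(e_j\nu_j/\pi'_j)\le\sum_j\nu_je_j-|\nu|\le0 .$$

(iii) Let $n_0$ be the number of zero entries of $\pi$. If $\Gamma(C-1)(n-n_0)\le n_0$, then $e_j=C\,\mathbb 1\{\pi_j>0\}$ is feasible, and equality holds with $\pi'=\nu=0$.

Otherwise, for $s>0$ put
$$\nu_j=\min\{\max(\pi_j,s),\Gamma s\},\qquad e_j=\min\{\pi_j/\nu_j,C\}.$$
The function $\Gamma\sum_j(e_j-1)_+-\sum_j(1-e_j)_+$ is continuous and nonincreasing in $s$. It is positive near zero and tends to $-n$. Let $s$ be its smallest root, which is measurable in $\pi$. Then $e$ is feasible.

Put $\pi'_j=\nu_je_j\le\pi_j$. Since $\nu_j=\Gamma s$ when $e_j>1$ and $\nu_j=s$ when $e_j<1$, we have $\sum_j\nu_j(e_j-1)=0$. Thus $(\pi',\nu)$ is a splitting. Since $\pi'_j<\pi_j$ only when $e_j=C$, the sum $\sum_j\pi_j\log e_j$ equals the bound in (ii).

If $C>n$, the first case is impossible and $e_j\le n<C$ for all $j$, so $\pi'=\pi$. ∎

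**Proof of Theorem 2.** Choose a splitting of $\pi(W)$ measurably in $W$, with expected mass $b$ and expected cost $D$. Define two laws $P$ and $Q$ for $(W,J,B)$, where $B\in\{0,1\}$ is a latent label. Under both, $W$ has its actual law, and given $W$ the value $(J,B)=(j,1)$ has probability $\pi_j-\pi'_j$. The value $(j,0)$ has probability $\pi'_j$ under $P$ and $\nu_j$ under $Q$.

Under $P$, the pair $(W,J)$ follows the alternative and $P(B=1)=b$. Under i.i.d. sampling from $Q$, condition on all the $(W_i,B_i)$. The $J_i$ are then independent, and each set with $B_i=0$ has bias at most $\Gamma$. This conditional law belongs to $H_{k,\Gamma}$ whenever $\sum_iB_i\le I-k$. Hence, for any test of $H_{k,\Gamma}$ at level $t$,
$$Q\Big(\text{reject},\ \sum_iB_i\le I-k\Big)\le t.\tag{A4}$$

*Part (i).* Take
$$\pi'_j=\nu_j=\min\{\pi_j,\Gamma\min_l\pi_l\}.\tag{A5}$$
Then $P=Q$ and $b=\beta_{\rm opt}(\Gamma)$, so (A4) gives the bound on power. For the last statement, note that rejecting when $\hat I(\Gamma)>m$ is a level-$\alpha$ test of $H_{I-m,\Gamma}$.

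*Part (ii).* Suppose that $D<\infty$ and that either $b<\beta$ or $b=0$. The log likelihood ratio $L=(1-B)\log(\pi'_J/\nu_J)$ has mean $D$ under $P$. For $\eta>0$, (A4) gives
$$P\Big(p_I\le e^{-I(D+2\eta)},\ \sum_iB_i\le I-k,\ \sum_iL_i\le I(D+\eta)\Big)\le e^{-I\eta}.$$
By the strong law, the last two inequalities in this event hold for all large $I$, almost surely. The Borel–Cantelli lemma yields $\limsup-I^{-1}\log p_I\le D$. It remains to find such splittings with $D$ at most $K(\beta,\Gamma)$ plus an arbitrarily small amount. We may assume that $K(\beta,\Gamma)<\infty$.

If $\beta=0$, apply Lemma A3(iii) with $C=n+1$ at each $W$. Then $b=0$. Since $g_{\Gamma,C}$ is nondecreasing in $C$ and constant for $C\ge n$, monotone convergence gives $D=K(0,\Gamma)$.

If $\beta>0$, let $V(x)$ be the infimum of $D$ over splittings with $b\le x$. Splittings form a convex set, on which the mass is affine and the cost is convex. Hence $V$ is convex and nonincreasing, with $V(1)=0$. For each $C>1$, Lemma A3(iii) provides a splitting with
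$$D_C+b_C\log C=\mathbb E\,g_{\Gamma,C}(\pi).$$
By Lemma A3(i) and dominated convergence, $\mathbb E\,g_{\Gamma,C}(\pi)/\log C\to0$ as $C\to\infty$, so $b_C\to0$. Thus $V$ is finite, and therefore continuous, on $(0,\infty)$.

Let $-\log C\le0$ be a subgradient of $V$ at $\beta$. If $C=1$, then $V(\beta)\le V(1)=0$. If $C>1$, then
$$V(\beta)+\beta\log C\le V(b_C)+b_C\log C\le\mathbb E\,g_{\Gamma,C}(\pi).$$
In both cases $V(\beta)\le K(\beta,\Gamma)$. Continuity of $V$ gives the required splittings with $b<\beta$.

*Part (iii).* Lemma A3(ii) with (A5) gives $\mathbb E\,g_{\Gamma,C}(\pi)\le\beta_{\rm opt}(\Gamma)\log C$. So $K(\beta,\Gamma)=0$ when $\beta\ge\beta_{\rm opt}(\Gamma)$.

Conversely, let $l$ minimize $\pi_l$, let $U=\{j:\pi_j>\Gamma\pi_l\}$, and put
$$\psi_j=\mathbb 1\{j\in U\}-\Gamma\,\#U\,\mathbb 1\{j=l\}.$$
Then $\sum_j\pi_j\psi_j=b_\Gamma(\pi)$, and $1+t\psi\in\mathcal E_n(\Gamma,1+t)$ for $0<t\le1/(\Gamma n)$. Hence $\liminf_{C\downarrow1}g_{\Gamma,C}(\pi)/\log C\ge b_\Gamma(\pi)$. By Fatou's lemma, $\mathbb E\,g_{\Gamma,C}(\pi)>\beta\log C$ for $C$ near 1 whenever $\beta<\beta_{\rm opt}(\Gamma)$. ∎

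## A3. Proofs of Theorem 3 and Corollary 1

**Proof of Theorem 3.** *Part (i).* Under $H_0$, the cells and their totals are fixed, and the table $N=(N_A)_A$ has $S$ possible values. Fix one of them, $x$, together with a true $H_{k,\Gamma}$ and a number $C\ge1$. Let $e_A$ attain $g_{\Gamma,C}(x_A)$, and put
$$X=\prod_A\prod_{i:W_i\in A}e_{A,J_i}.$$
The factors are independent, and each has mean at most $C$. By Lemma A3(i), those from sets with bias at most $\Gamma$ have mean at most 1. Hence $\mathbb EX\le C^{I-k}$.

On the event $N=x$, we have $\log X=\sum_Ag_{\Gamma,C}(x_A)$. Markov's inequality, optimized over $C$, gives $\mathbb P(N=x)\le e^{-\Lambda(k,\Gamma)}$, with $\Lambda$ evaluated at $x$. This holds for every true $H_{k,\Gamma}$. So any table at which a true hypothesis is rejected has probability at most $\epsilon/S$, and all such tables together have probability at most $\epsilon$.

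*Part (ii).* The upper bound follows from part (i) and Theorem 2(ii). For the lower bound, note that $\log S\le\sqrt I\log(I+1)=o(I)$.

The set $\mathcal E_n(\Gamma,C)$ is convex and contains $(1,\dots,1)$, so $g_{\Gamma,C}$ equals the supremum over its strictly positive elements. It is therefore a supremum of linear functions. In particular, it is nonnegative, positively homogeneous, subadditive and lower semicontinuous.

Each dyadic level refines and extends the previous one, so $\Lambda$ is nondecreasing in the level. The level used tends to infinity with $I$. For any fixed $\ell$ and $C$, the strong law thus gives, almost surely,
$$\liminf_I\frac{\Lambda(k,\Gamma)}I\ge\sum_{A\text{ of level }\ell}g_{\Gamma,C}\big(\mathbb E[\pi\,\mathbb 1\{W\in A\}]\big)-\beta\log C=\mathbb E\,g_{\Gamma,C}(\pi^{(\ell)})-\beta\log C .$$
Here $\pi^{(\ell)}$ is the average of $\pi$ over the level-$\ell$ cell containing $W$, and is zero if there is no such cell. By martingale convergence, $\pi^{(\ell)}\to\pi$ almost surely. Fatou's lemma and lower semicontinuity give $\liminf_\ell\mathbb E\,g_{\Gamma,C}(\pi^{(\ell)})\ge\mathbb E\,g_{\Gamma,C}(\pi)$. Taking the supremum over $C$ proves the convergence. The last statement follows from Theorem 2(iii). ∎

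**Proof of Corollary 1.** Validity follows from Theorems 1 and 3(i) and the union bound. Attainment follows from Theorem 3(ii).

Changing the level from $\alpha$ to $\alpha-\epsilon\ge\alpha/2$ increases $z$ by at most $\epsilon/\phi\{\Phi^{-1}(1-\alpha/2)\}$. Every configuration has $\sigma\le R\sqrt I/2$, so $c_G$ increases by at most a constant times $R$. The constants in (A2) and (A3) are bounded over levels in $[\alpha/2,\alpha]$. Applying (A3) at level $\alpha-\epsilon$ and (A2) at level $\alpha$ completes the proof. ∎

## A4. Proof of Theorem 4

Under any mechanism, $T$ has standard deviation at most $\rho/2$. Hoeffding's inequality gives $\mathbb P(T\ge\mathbb ET+\omega_0)\le\alpha/2$. Together with Cantelli's inequality under a mechanism that maximizes the mean, this yields
$$\mu(k,\Gamma)-\rho/2\le\bar c(k,\Gamma)\le\mu(k,\Gamma)+\omega_0.\tag{A6}$$
Since the sets $\mathcal M(k,\Gamma)$ are nested, $\bar c$ is nonincreasing in $k$ and nondecreasing in $\Gamma$.

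**Proof of Theorem 4(i).** Fix $\boldsymbol W$ and the true mechanism. We may assume that some hypothesis is true. By monotonicity, some true $H_{k_0,\Gamma_0}$ minimizes $\bar c$ among the true hypotheses. Call the minimum $c_0$. Then $\bar{\mathcal R}$ errs exactly when $T>c_0$.

Let $F$ be the event that some true $H_{k,\Gamma}$ has no obstacle and satisfies $k>r(\Gamma)$ and $\hat p_{k-r(\Gamma),\Gamma}\le\alpha/2$. We must show that $\mathbb P(\{T>c_0\}\cup F)\le\alpha$.

*Case 1: $\mathbb ET\le c_0-\omega_0$.* Then $\mathbb P(T>c_0)\le\alpha/2$. Since $H_{k,\Gamma}$ implies $H_{k-r(\Gamma),\Gamma}$, Theorem 3(i) gives $\mathbb P(F)\le\alpha/2$.

*Case 2: $\mathbb ET>c_0-\omega_0$.* Let $\mathcal B$ index $I-k_0$ sets with the largest true biases. By (A6), $\mu(k_0,\Gamma_0)-\mathbb ET<\omega$, that is,
$$\Big[\operatorname{top}_{I-k_0}\{\delta_i(\Gamma_0)\}-\sum_{i\in\mathcal B}\delta_i(\Gamma_0)\Big]+\sum_{i\notin\mathcal B}\{\mu_i(\Gamma_0)-\mathbb ET_i\}+\sum_{i\in\mathcal B}\{q_{i(n_i)}-\mathbb ET_i\}<\omega.\tag{A7}$$
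The bracket and every summand in the last two sums are nonnegative.

Let $H_{k,\Gamma}$ be any true hypothesis, and let $\mathcal I$ index $k$ sets with biases at most $\Gamma$. For $i\in\mathcal I$, we have $\mathbb ET_i\le\mu_i(\Gamma)$. The corresponding summand in (A7) is thus at least $(\mu_i(\Gamma_0)-\mu_i(\Gamma))_+$, and it is at least $\delta_i(\Gamma)$ if $i\in\mathcal B$. Therefore (O2) holds, and $\mathcal I\cap\mathcal B$ has at most $r(\Gamma)$ elements.

Now condition on $(J_i)_{i\in\mathcal B}$. The conditional law is again a mechanism, with point masses in $\mathcal B$. It lies in $\mathcal M(k_0,\Gamma_0)$. By the previous paragraph, it also lies in $\mathcal M(k-r(\Gamma),\Gamma)$ for every true $H_{k,\Gamma}$ with $k>r(\Gamma)$. Conditionally, then, $T>c_0$ has probability at most $\alpha$, and $F$ has probability at most $\alpha/2$ by Theorem 3(i). The sum $\sum_{i\in\mathcal B}d_i$ is fixed by the conditioning, and there are two possibilities.

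If $\sum_{i\in\mathcal B}d_i\ge\omega$, the conditional mean of $T$ is at most $\mu(k_0,\Gamma_0)-\omega\le c_0-\omega_0$. So $T>c_0$ has conditional probability at most $\alpha/2$, and the union has conditional probability at most $\alpha$.

If $\sum_{i\in\mathcal B}d_i<\omega$, then (A7) gives
$$\operatorname{top}_{I-k_0}\{\delta_i(\Gamma_0)-d_i\}\ge\sum_{i\in\mathcal B}\{\delta_i(\Gamma_0)-d_i\}\ge\operatorname{top}_{I-k_0}\{\delta_i(\Gamma_0)\}-2\omega,$$
which is (O3). Whenever $T\le c_0$, the pair $(k_0,\Gamma_0)$ is thus an obstacle to every true hypothesis. Hence $F$ implies $T>c_0$, and the union again has conditional probability at most $\alpha$.

Averaging over $(J_i)_{i\in\mathcal B}$ completes the proof. ∎

**Proof of Theorem 4(ii).** All limits below are almost sure. We first record four facts.

1. Since $\mathbb ER_1<\infty$, we have $R=o(I)$ and $\rho^2\le R\sum_iR_i=o(I^2)$. Hence $\omega=o(I)$.

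2. Condition 1(b) implies $R_1>0$. The mean $\mu_{1a}(\Gamma)$ is a weighted average of the lower and upper group means, and the weight on the upper group is a logistic function of $\log\Gamma$. So $\delta_1(\Gamma)>0$, and $\mu_1(\Gamma)$ is strictly increasing and $R_1$-Lipschitz in $\log\Gamma$.

3. For i.i.d. integrable $X_i$, we have $\max_m|I^{-1}\operatorname{top}_m\{X_i\}-\operatorname{Top}_{m/I}(X_1)|\to0$. Indeed, $\operatorname{Top}_b$ is the integral of the quantile function over $(1-b,1)$, and empirical quantile functions converge in $L^1$. The same holds for $\operatorname{bot}_m$, on replacing $X_i$ by $-X_i$.

4. If $0<b\le1$ and $\chi$ attains $\operatorname{Top}_b(\delta_1(\Gamma))$, then $\chi=1$ on an event $\{\delta_1(\Gamma)>\xi\}$ of positive probability. To see this, choose $\xi$ with $\mathbb P\{\delta_1(\Gamma)>\xi\}\le b\le\mathbb P\{\delta_1(\Gamma)\ge\xi\}$. Every maximizer equals 1 above $\xi$, and Condition 1(c) gives positivity.

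First, consider $\bar{\mathcal R}$. By (A6) and facts 1 and 3, uniformly in $k$,
$$\{T-\bar c(k,\Gamma)\}/I=\mathbb E\{T_1-\mu_1(\Gamma)\}-\operatorname{Top}_{1-k/I}(\delta_1(\Gamma))+o(1).$$
By fact 2, $\operatorname{Top}_b(\delta_1(\Gamma))$ is strictly increasing in $b$. Hence $\hat I(\Gamma)/I\to\beta_T(\Gamma)$.

Second, we prove the strict inequality for $\Gamma<\tilde\Gamma$. Put $\chi=b_\Gamma(\pi(W_1))$. The splitting (A5) gives
$$\mathbb E\{T_1-\mu_1(\Gamma)\mid W_1\}\le\chi\,\delta_1(\Gamma).$$
By Condition 1(b), this is strict where $\chi=1$, because the left side equals $\delta_1(\Gamma)-\mathbb E(d_1\mid W_1)$. Taking expectations,
$$0<\mathbb E\{T_1-\mu_1(\Gamma)\}\le\mathbb E\{\chi\delta_1(\Gamma)\}\le\operatorname{Top}_{\beta_{\rm opt}(\Gamma)}(\delta_1(\Gamma)).$$
If the last inequality is an equality, fact 4 makes the middle one strict. Since $\operatorname{Top}_b$ is continuous in $b$, we obtain $\beta_T(\Gamma)<\beta_{\rm opt}(\Gamma)$.

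Third, fix $\Gamma<\tilde\Gamma$ and $0\le\beta<\beta_{\rm opt}(\Gamma)$, and put $k=I-\lfloor\beta I\rfloor$. Facts 1–3 give $r(\Gamma)=o(I)$. Since $\hat p_{k,\Gamma}$ is monotone in $k$, Theorems 2(iii) and 3(ii) give $\hat p_{k-r(\Gamma),\Gamma}\to0$. It remains to show that $(k,\Gamma)$ has no obstacle for large $I$.

Choose $\Gamma'\in(\Gamma,\tilde\Gamma)$ and $0<\eta<\beta_T(\Gamma')$. By facts 1–3, (O2) eventually fails at $\Gamma_0=\Gamma'$, and hence for all $\Gamma_0\ge\Gamma'$. By the first step and the monotonicity of $\bar c$, (O1) eventually fails whenever $\Gamma_0\le\Gamma'$ and $I-k_0\le\eta I$.

In the remaining cases, $(b,\Gamma_0)$ lies in $[\eta,1]\times[1,\Gamma']$, where $b=1-k_0/I$. Put
$$\Delta(b,\Gamma_0)=\operatorname{Top}_b(\delta_1(\Gamma_0))-\operatorname{Top}_b(\delta_1(\Gamma_0)-d_1)\ge0 .$$
Suppose that $\Delta(b,\Gamma_0)=0$. A maximizer $\chi$ for the second term then also attains the first term and satisfies $\mathbb E(d_1\chi)=0$. This contradicts fact 4 and Condition 1(b). So $\Delta$ is positive. It is continuous by fact 2, and is thus bounded away from zero on this compact set.

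The left side of (O3), divided by $I$, differs from $\Delta(b,\Gamma_0)$ by $o(1)$ uniformly. This follows from fact 3 on a finite grid of values of $\Gamma_0$, together with the Lipschitz bound in fact 2. Since $\omega=o(I)$, (O3) eventually fails in all the remaining cases. Thus $\mathcal R^+$ rejects $(k,\Gamma)$ for all large $I$. ∎

## A5. Proofs of Theorem 5 and Remark 3

**Proof of Theorem 5.** Fix $\Gamma>\tilde\Gamma$ and put $t=\mu(I,\Gamma)-\rho$. By fact 2 of Appendix A4, $\mathbb E\{T_1-\mu_1(\Gamma)\}<0$ and $\mathbb E\{\mu_1(\Gamma)-\mu_1(1)\}>0$. Since $\omega=o(I)$, almost surely for all large $I$ the observed statistic is below $t$, and $t\ge\mu(I,1)+\omega_0$.

Fix such a data set, and hold $\boldsymbol W$ fixed. Define
$$f(\Gamma_1)=\max_{\mathcal M(I,\Gamma_1)}\mathbb P(T\ge t).$$
This is a maximum over finitely many configurations, so $f$ is continuous. Hoeffding's inequality gives $f(1)\le\alpha/2$, and Chebyshev's inequality gives $f(\Gamma)\ge3/4$. Hence there are $\Gamma_1\in(1,\Gamma)$ and a mechanism in $\mathcal M(I,\Gamma_1)$ with $\mathbb P(T\ge t)=f(\Gamma_1)=\alpha$.

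Under this mechanism, the procedure rejects the true $H_{I,\Gamma_1}$ whenever $T\ge t$, and this already has probability $\alpha$. The observed assignment has positive probability and has $T<t$. Simultaneous validity therefore forbids rejecting, at the observed assignment, any hypothesis that is true under this mechanism. Every $H_{k,\Gamma}$ is such a hypothesis, so $\hat I(\Gamma)=0$. ∎

**Proof of Remark 3.** Let $\theta=\mathbb P(T_1=1)$. Here $\delta_i(\Gamma)=1/(1+\Gamma)$, so $\beta_T(\Gamma)=\{(1+\Gamma)\theta-\Gamma\}_+<\theta$. Fix $\beta\in(\beta_T(\Gamma),\theta)$, and put $m=\lfloor\beta I\rfloor$ and $t=\mu(I-m,\Gamma)-\rho$. Almost surely for all large $I$, the observed statistic lies in $[m,t)$, and $t\ge\mu(I-m,1)+\omega_0$.

Choose $m$ pairs with observed $T_i=1$, and make their observed assignments certain. In the other pairs, let $T_i=1$ have probability $\Gamma_1/(1+\Gamma_1)$. All pairs have the same scores, so this mechanism maximizes every tail probability over $\mathcal M(I-m,\Gamma_1)$. It also gives the observed assignment positive probability.

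As in the previous proof, we can choose $\Gamma_1\in(1,\Gamma)$ so that $\mathbb P(T\ge t)=\alpha$. On this event $\bar{\mathcal R}$ rejects the true $H_{I-m,\Gamma_1}$. No valid procedure containing $\bar{\mathcal R}$ can then reject $H_{k,\Gamma}$ with $k\le I-m$ at the observed assignment. Hence $\hat I(\Gamma)\le m$, and letting $\beta\downarrow\beta_T(\Gamma)$ completes the proof. ∎
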